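\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,a4wide,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hT}{\widehat T}
\newcommand{\bF}{\overline F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[A criterion for intermediately trimmed strong laws]
{A necessary and sufficient condition for intermediately trimmed strong laws of Birkhoff sums}
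\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesseb\"ohmer and Schindler gave sufficient conditions for a strong law of large numbers for intermediately trimmed Birkhoff sums over systems with a spectral gap. For an arbitrary distribution function and an arbitrary trimming sequence we give a series test which is necessary and sufficient for the strong law to hold in all such systems. If the truncated mean has positive increase, the test is necessary for each single system, including independent random variables. For every other distribution with infinite mean the answer depends on the system. In particular, the condition of Kesseb\"ohmer and Schindler for regularly varying tails is necessary. In place of the spectral gap we need only a summable decay of correlations for the level sets of the observable, and no slower rate suffices.
\end{abstract}
\maketitle

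\section{Introduction and statement of main results}
Let $T$ be a measure preserving transformation of a probability space $(\Omega,\mathcal A,\mu)$, let $\chi\colon\Omega\to\mathbb R_{\ge0}$ be measurable, and put $\sS_n\chi\coloneqq\sum_{k=0}^{n-1}\chi\circ T^k$. If $\chi$ is not integrable, then by a theorem of Aaronson \cite{Aa} no normalization of $\sS_n\chi$ tends to $1$ almost surely (a.s.). We therefore consider the sum $\sS_n^b\chi$ which remains when the $b$ largest of the $n$ summands are deleted. A \emph{trimming sequence} is a sequence $(b_n)$ of natural numbers with $b_n\to\infty$ and $b_n=o(n)$; it need not be monotone. We say that the system \emph{obeys a strong law} for $(b_n)$ if $\sS_n^{b_n}\chi/d_n'\to1$ a.s.\ for some positive constants $d_n'$.

For independent, identically distributed (i.i.d.) summands whose tail varies regularly with index $-\alpha\in(-1,0)$, the laws of the iterated logarithm of Haeusler and Mason \cite{HM87} and Haeusler \cite{Ha} show that, for sufficiently regular trimming sequences, the threshold is $b_n/\log\log n\to\infty$. Slowly varying tails are studied in \cite{HM91} and tails of St.~Petersburg type in \cite{CS}. Sufficient conditions for general distribution functions are given in \cite{KSiid}.

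Kesseb\"ohmer and Schindler \cite{KS} carried this theory over to systems with a spectral gap, under a hypothesis called Property $\mathfrak D$. Their main result \cite[Theorem 1.7]{KS} concerns regularly varying tails with $0<\alpha<1$. It gives a strong law provided that
\begin{equation}\label{eq:KS}
\frac{b_n}{\log\psi(\lfloor\log n\rfloor)}\to\infty\quad\text{for some }\psi\colon\N\to\mathbb R_{>0}\text{ with }\sum_j\frac1{\psi(j)}<\infty .
\end{equation}
For other distribution functions \cite[Theorem 1.3]{KS} constructs particular trimming sequences for which a strong law holds. The same authors later treated subshifts of finite type \cite{KSsft} and convergence in mean \cite{KSmean}.

For tails of order $1/x$ the dynamics is known to matter. It is enough to delete one term for i.i.d.\ variables \cite{Mo}, for continued fraction digits \cite{DV} and for suitable $\psi$-mixing processes \cite{AN}. For $\lfloor1/x\rfloor$ over the doubling map no fixed number of terms is enough \cite{Hay}, and Schindler \cite{Sch} found the threshold $\log\log\log n/\log2$. More recently, power singularities were studied by Auer and Schindler \cite{AS} over rotations, and by Auer and Liu \cite{AL} at slowly recurrent points of smooth exponentially mixing systems. These last two settings differ from ours.

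In this paper we determine all pairs of a distribution function and a trimming sequence for which Property $\mathfrak D$ implies a strong law (Theorem \ref{thm:main}). We also determine the distribution functions for which the answer is the same in every system (Theorems \ref{thm:each} and \ref{thm:dichotomy}). To our knowledge, Theorem \ref{thm:each} is new in this generality even for i.i.d.\ variables.

\subsection{Basic setting}
The transfer operator $\hT$ is given by $\int\hT f\cdot g\dd\mu=\int f\cdot g\circ T\dd\mu$ for $f\in\mathcal L^1$ and $g\in\mathcal L^\infty$. By a \emph{system} we mean $(\Omega,\mathcal A,T,\mu,\chi)$, where $\chi$ does not vanish a.s.

\begin{Def}[Property $\mathfrak D$, {\cite[Definitions 1.1 and 1.2]{KS}}]
A system has Property $\mathfrak D$ if the following holds. The measure $\mu$ is mixing. The operator $\hT$ is bounded and has a spectral gap on a Banach algebra of functions which contains the constants and whose norm satisfies $\|\cdot\|\ge|\cdot|_\infty$. Finally, $\|\one_{\{\chi>x\}}\|$ and $\|\chi\one_{\{\chi\le x\}}\|/x$ are bounded in $x>0$.
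\end{Def}

\begin{Def}[Property $\mathfrak E$]
A system has Property $\mathfrak E$ if $\sum_{k\ge1}\phi(k)<\infty$, where
\[
\phi(k)\coloneqq\sup_{x\ge0}\big|\hT^k\one_{\{\chi>x\}}-\mu(\chi>x)\big|_\infty .
\]
In this case $K$ denotes any number with $K\ge1+2\sum_{k\ge1}\phi(k)$.
\end{Def}

Up to a reversal of time, $\phi$ is a dependence coefficient of Dedecker and Prieur \cite{DP}. Under Property $\mathfrak D$ we have $|\hT^kf-\int f\dd\mu|_\infty\le C\tau^k\|f\|$ for some $\tau<1$, see \cite[Lemma 3.4]{KS}. Thus $\mathfrak D$ implies $\mathfrak E$. An i.i.d.\ sequence, regarded as a one-sided shift, has $\phi\equiv0$. It has Property $\mathfrak D$ for the algebra of bounded functions of the first coordinate.

Let $F$ be the distribution function of $\chi$ and $\bF\coloneqq1-F$. For $0<s\le1$ and $x\ge0$ set
\[
Q(s)\coloneqq\inf\{y\ge0\colon\bF(y)\le s\},\qquad D(s)\coloneqq\int_s^1Q(v)\dd v,\qquad m(x)\coloneqq\int_{\{\chi\le x\}}\chi\dd\mu .
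\]
Given a trimming sequence, we always disregard the finitely many $n$ which violate $2\le b_n<n\bF(0)$, and we put
\[
q_n(u)\coloneqq Q(u/n),\qquad d_n\coloneqq nD(b_n/n)=\int_{b_n}^nq_n(u)\dd u .
\]
Let $I_j\coloneqq[2^j,2^{j+1})$. The non-empty sets $\{n\in\N\colon n\in I_j,\ b_n\in I_i\}$ with $i,j\in\N_0$ are called \emph{boxes}, and $\sum_B$ denotes a sum over all boxes.

\subsection{Results for general distribution functions}
For $\epsilon>0$ there is a unique $w_n=w_n(\epsilon)\in(0,b_n)$ with
\begin{equation}\label{eq:w}
\int_{w_n}^{b_n}\frac{q_n(u)}{\min\{u,1\}}\dd u=\epsilon d_n .
\end{equation}
If $w_n\ge1$, this says that trimming $w_n$ instead of $b_n$ terms multiplies $d_n$ by $1+\epsilon$. We set
\[
\pi_n(\epsilon)\coloneqq\min\{w_n,1\}\cdot\exp\Big(-\epsilon\,\frac{(b_n-w_n)^2}{b_n}\Big).
\]
This number depends only on $F$, $n$, $b_n$ and $\epsilon$, and it decreases in $\epsilon$. For $1/2\le\rho<1$ let $T_\rho$ be the map of $[0,1)$ with $T_\rho\omega=\omega/\rho$ for $\omega<\rho$ and $T_\rho\omega=(\omega-\rho)/(1-\rho)$ otherwise. We write $(T_\rho,Q)$ for this map with Lebesgue measure and the observable $Q$, which has distribution function $F$.

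\begin{thm}\label{thm:main}
For every distribution function $F$ on $\mathbb R_{\ge0}$ with $F(0)<1$ and every trimming sequence $(b_n)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_B\max_{n\in B}\pi_n(\epsilon)<\infty$ for every $\epsilon>0$.
\item $\sS_n^{b_n}\chi/d_n\to1$ a.s.\ in every system with Property $\mathfrak E$ and distribution function $F$.
\item Every system with Property $\mathfrak D$ and distribution function $F$ obeys a strong law for $(b_n)$.
\item $(T_\rho,Q)$ obeys a strong law for $(b_n)$ for every $\rho\in[1/2,1)$.
\end{enumerate}
\end{thm}

The truncated mean $m$ has \emph{positive increase} if there is $\Lambda>1$ such that $m(\Lambda x)\ge2m(x)$ for all large $x$, cf.\ \cite[Section 2.1]{BGT}. In this case the test simplifies and decides the question for each single system.

\begin{thm}\label{thm:each}
Let a system have Property $\mathfrak E$ and let $m$ have positive increase. Then the system obeys a strong law for $(b_n)$ if and only if
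\begin{equation}\label{eq:tau}
\sum_B\exp\Big(-\epsilon\min_{n\in B}\tau_n\Big)<\infty\ \text{ for every }\epsilon>0,\qquad\text{where }\tau_n\coloneqq\frac{d_n^2}{b_nQ(b_n/n)^2}.
\end{equation}
In that case $\sS_n^{b_n}\chi/d_n\to1$ a.s.
\end{thm}

\begin{Rem}\label{rem:tau}
Each $I_j$ contains at most $j+1$ boxes. Hence \eqref{eq:tau} holds if $\tau_n/\log\log n\to\infty$, and it fails if $\tau_n=O(\log\log n)$.
\end{Rem}

In \cite[Remark 1.13]{KS} it is suggested that intermediate trimming is less sensitive to dependence than light trimming. By the next theorem, for observables with infinite mean it is insensitive exactly when $m$ has positive increase.

\begin{thm}\label{thm:dichotomy}
Suppose that $m$ is unbounded and does not have positive increase. Then there is a trimming sequence for which i.i.d.\ variables with distribution function $F$ obey a strong law, while some $(T_\rho,Q)$ does not.
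\end{thm}

For such $F$ no condition on $F$ and $(b_n)$ alone can decide the question for each single system, and we do not give a system dependent one. Our method also sharpens \cite[Theorem 1.3]{KS}: the exponent $1/2+\epsilon$ there becomes $1/2$, and the term $\log n$ disappears.

\begin{Prop}\label{prop:explicit}
Under Property $\mathfrak E$ there is $W>0$, depending only on $K$, with the following property. Let $\ell_n\to\infty$, $a_n\coloneqq n\bF(\ell_n)$ and $\gamma_n\coloneqq\sqrt{a_n\log\log n}+\log\log n$. If $b_n\ge a_n+W\gamma_n$ and $(b_n-a_n)\ell_n=o(n\,m(\ell_n))$, then $\sS_n^{b_n}\chi/(n\,m(\ell_n))\to1$ a.s.
\end{Prop}

\subsection{Results for regularly varying tails}
We write $\beta_j\coloneqq\min\{b_n\colon n\in I_j\}$.

\begin{thm}\label{thm:rv}
Let a system have Property $\mathfrak E$ and let $\bF$ vary regularly with index $-\alpha\in(-1,0)$. Then the system obeys a strong law for $(b_n)$ if and only if
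\begin{equation}\label{eq:beta}
\sum_j\mathrm e^{-\epsilon\beta_j}<\infty\quad\text{for every }\epsilon>0 .
\end{equation}
This condition is equivalent to \eqref{eq:KS}, and $d_n\sim\frac{\alpha}{1-\alpha}b_nQ(b_n/n)$ is a norming sequence.
\end{thm}

\begin{Cor}\label{cor:one}
Let $\bF(x)\asymp1/x$ as $x\to\infty$. Then the statements of Theorem \ref{thm:main} hold if and only if $\sum_j\mathrm e^{-\epsilon\beta_j}/j<\infty$ for every $\epsilon>0$. For non-decreasing $(b_n)$ this means $b_n/\log\log\log n\to\infty$.
\end{Cor}

So the triple logarithm which Schindler \cite{Sch} found, with its exact constant, for the doubling map is the worst order that can occur under Property $\mathfrak E$.

\begin{Rem}
Theorem \ref{thm:each} also applies to $\bF(x)=(\log x)^{-a}$, $x\ge\mathrm e$, with $a>0$. Here $m(x)\sim ax(\log x)^{-a-1}$ and $\tau_n\sim a^2b_n(b_n/n)^{2/a}$. By Remark \ref{rem:tau} a strong law holds if the quotient of $b_n$ and $n^{2/(a+2)}(\log\log n)^{a/(a+2)}$ tends to infinity, and it fails if this quotient is bounded.
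\end{Rem}

The summability in Property $\mathfrak E$ cannot be replaced by any slower rate.

\begin{Prop}\label{prop:rate}
Let $0<\alpha<1$ and let $(\varphi_k)$ be a non-increasing null sequence in $(0,1]$ with $\sum_k\varphi_k=\infty$. There are a system with $\phi(k)\le\varphi_k$ and $\bF(x)\sim x^{-\alpha}$, and a trimming sequence fulfilling \eqref{eq:beta}, for which no strong law holds.
\end{Prop}

\subsection{Example: Piecewise expanding interval maps}
Our results apply to the interval maps of \cite[Section 1.4]{KS} and to the subshifts of \cite{KSsft}. If $\hT$ has a spectral gap on the functions of bounded variation, Property $\mathfrak E$ holds as soon as the sets $\{\chi>x\}$ are unions of a bounded number of intervals.

The maps $T_\rho$ have a further feature. Let $\cM$ be the set of all $g\circ\chi$ with $g\colon\mathbb R_{\ge0}\to[0,1]$ non-decreasing. We say that a system has \emph{persistence} $\rho\in[0,1)$ if $\hT f\ge\rho f$ for all $f\in\cM$, and we then write $\kappa\coloneqq(1+\rho)/(1-\rho)$. Every system has persistence $0$.

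\begin{Prop}\label{prop:example}
The system $(T_\rho,Q)$ has Property $\mathfrak D$ and persistence $\rho$, and one can take $K=\kappa$.
\end{Prop}

\section{Main ideas of proofs}
\subsection{Sketch of proof for the strong law}
We express everything through the number of exceedances $\sN_n(x)\coloneqq\sS_n\one_{\{\chi>x\}}$ and its mean $u_n(x)\coloneqq n\bF(x)$. We have $q_n(v)>x$ if and only if $v<u_n(x)$. Hence Fubini's theorem gives, for measurable $g\ge0$,
\begin{equation}\label{eq:fubini}
\int_0^\infty\!\int_0^{u_n(x)}g(v)\dd v\dd x=\int_0^ng(v)q_n(v)\dd v .
\end{equation}
After trimming, exactly $(\sN_n(x)-b_n)^+$ summands exceed $x$. Therefore
\begin{equation}\label{eq:layer}
\sS_n^{b_n}\chi=\int_0^\infty(\sN_n(x)-b_n)^+\dd x,\qquad d_n=\int_0^\infty(u_n(x)-b_n)^+\dd x .
\end{equation}
To compare the integrands we use one estimate of Gaussian type and one for rare levels.

\begin{Def}
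Let $A\ge1$ and $\delta,t>0$. A point of $\Omega$ has Property $\bm G$ for $(n,b)$ if
\[
|\sN_n(x)-u_n(x)|\le A(\sqrt{bt}+t)+\delta\,(u_n(x)-b)^+\quad\text{for all }x\ge0 .
\]
It has Property $\bm R$ for $n$ if $\sN_n(x)\le A\,(t+\log u_n(x))^+$ whenever $u_n(x)\le1$.
\end{Def}

\begin{lemma}\label{lem:reduction}
Let $\epsilon\le1/(64A^2)$ and $t\le-\log\pi_n(\epsilon)$. At every point with Property $\bm G$ for $(n,b_n)$ and Property $\bm R$ for $n$ we have $|\sS_n^{b_n}\chi-d_n|\le(\delta+2A^2\epsilon)d_n$.
\end{lemma}

\begin{proof}
We drop the index $n$ and the argument $x$. Put $h\coloneqq b-w$ and $H\coloneqq A(\sqrt{bt}+t)$, and let $\Phi(u)$ be the integral of $1/\min\{v,1\}$ over $(w,b)\cap(0,u)$. By \eqref{eq:w} and \eqref{eq:fubini}, $\int_0^\infty\Phi(u(x))\dd x=\epsilon d$. In view of \eqref{eq:layer} it suffices to show
\begin{equation}\label{eq:pointwise}
|(\sN-b)^+-(u-b)^+|\le\delta(u-b)^++2A^2\Phi(u).
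\end{equation}
By Property $\bm G$ the left side is at most $H+\delta(u-b)$ if $u\ge b$, and at most $(u+H-b)^+$ if $u<b$. Note that $A(\sqrt\epsilon+\epsilon)\le1/4$.

If $w\ge1$, then $t\le\epsilon h^2/b$ and so $H\le h$. Since $\Phi(u)=(\min\{u,b\}-w)^+$, this gives \eqref{eq:pointwise}.

If $w<1$, put $\ell\coloneqq\log(1/w)$. Then $t\le\epsilon b+\ell$ and
\[
H\le b/4+A\sqrt{b\ell}+A\ell\le b/2+2A^2\ell\le b-1+2A^2\ell .
\]
For $u\ge1$ we have $\Phi(u)=\ell+\min\{u,b\}-1$, and \eqref{eq:pointwise} follows. For $u<1$ we have $\Phi(u)=\log^+(u/w)$, and Property $\bm R$ gives $\sN\le A\epsilon b+A\Phi(u)\le b+A\Phi(u)$.
\end{proof}

\subsection{A statement about the number of exceedances (Properties G and R)}
The sufficiency of the test follows from Lemma \ref{lem:reduction} and the next statement.

\begin{Prop}\label{prop:envelope}
Assume Property $\mathfrak E$ and let $0<\delta<1$. There is $A=A(\delta,K)\ge1$ such that for all $i,j\in\N_0$ and $t\ge1$ the following holds outside a set of measure at most $A\mathrm e^{-t}$: Properties $\bm G$ and $\bm R$ are fulfilled for all integers $n\in I_j$ and all real $b\in I_i$.
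\end{Prop}

\subsection{A statement about moderate deviations}
For the necessity we show that deviations of the size admitted by Property $\bm G$ do occur. We write $\bar f\coloneqq f-\int f\dd\mu$.

\begin{Prop}\label{prop:lower}
Let a system have Property $\mathfrak E$ and persistence $\rho$, and let $\Gamma\ge2$. There are $\theta>0$, depending only on $\Gamma$ and $K/\kappa$, and $c_*\in(0,1/2]$ with the following property. Let $\cN\subset\N$ meet each box at most once. For $n\in\cN$ let $f_n\in\cM$ and $0<h_n\le c_*b_n$ be such that $h_n^2/b_n\to\infty$,
\begin{equation}\label{eq:fn}
b_n/2\le n\int f_n^2\dd\mu\le n\int f_n\dd\mu\le\Gamma b_n,
\end{equation}
and
\begin{equation}\label{eq:div}
\sum_{n\in\cN}\exp\Big(-\frac{h_n^2}{\theta\kappa b_n}\Big)=\infty .
\end{equation}
Then, with positive probability, $\sS_n\bar f_n>4h_n$ for infinitely many $n\in\cN$.
\end{Prop}

For $(T_\rho,Q)$ the constant $\theta$ does not depend on $\rho$, while $\kappa\to\infty$ as $\rho\to1$. This is why these maps detect every $\epsilon$ in Theorem \ref{thm:main}.

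\subsection{Comments about the method of proof}
As in \cite{KS}, we combine a maximal Bernstein inequality with the Borel--Cantelli lemma along dyadic blocks. The inequality \cite[Lemma 2.9]{KS} rests on analytic perturbation theory, and \cite[Section 2.4]{KS} explains why several known inequalities for mixing sequences lose too much. We avoid both by adapting the block length to the function. For a function with mean $p$, the argument of Khas'minskii's lemma \cite{Kh} bounds the exponential moments on blocks of length about $1/p$. A martingale in the manner of Gordin \cite{Go} then joins the blocks, and classical dyadic chaining makes the estimate uniform in the level.

Since $(b_n)$ may oscillate, many boxes can lie in the same $I_j$, and then the deviations in Proposition \ref{prop:lower} are not separated in time. For this case we prove a minoration of Sudakov type, by a recursion resembling that of Dekking and Host \cite{DH} for branching random walks. The weight $1/\min\{u,1\}$ in \eqref{eq:w} accounts for orbits which leave a repelling fixed point slowly. This obstruction to light trimming goes back to Haynes \cite{Hay} and was quantified in \cite{Sch}.

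\subsection{Structure of the paper}
Section \ref{sec:prelim} collects preliminary facts. The exponential inequalities and Proposition \ref{prop:envelope} are proved in Section \ref{sec:exp}, and Proposition \ref{prop:lower} in Section \ref{sec:lower}. Sections \ref{sec:general} and \ref{sec:dich} treat general distribution functions, Section \ref{sec:rv} regularly varying tails, and Section \ref{sec:ex} the examples.

\section{Preliminary statements}\label{sec:prelim}
The letters $C$ and $c$ denote positive constants which may change from line to line. They are absolute unless a dependence is indicated by subscripts.

\subsection{Decay of correlation and a martingale}
Assume Property $\mathfrak E$. The functions $f$ with
\begin{equation}\label{eq:decay}
|\hT^k\bar f|_\infty\le\phi(k)\quad\text{for all }k\ge1
\end{equation}
form a closed convex subset of $\mathcal L^1$. It contains the constants and all $\one_{\{\chi>x\}}$, hence all $\one_{\{\chi\ge x\}}$, hence $\cM$. For $f\in\cM$ with mean $p$ we get $|\int\bar f\cdot f\circ T^k\dd\mu|\le p\phi(k)$. So for finite $J\subset\N_0$,
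\begin{equation}\label{eq:var}
\Var\Big(\sum_{i\in J}f\circ T^i\Big)\le Kp\,\#J .
\end{equation}

Let $\E_i$ be the conditional expectation given $\cG_i\coloneqq T^{-i}\mathcal A$. These $\sigma$-algebras decrease, and $\E_k(f\circ T^i)=(\hT^{k-i}f)\circ T^k$ for $i\le k$. In particular, conditional estimates for a block $[0,L)$ given $\cG_L$ carry over to $[a,a+L)$ given $\cG_{a+L}$.

Let $\cM'\supset\cM$ be the set of non-negative differences of two elements of $\cM$. For $f\in\cM'$ put $g_i\coloneqq\sum_{k=1}^i\hT^k\bar f$. Then $|g_i|_\infty\le K$ and $\E_i\sS_i\bar f=g_i\circ T^i$. For fixed $N$,
\begin{equation}\label{eq:mart}
M_i\coloneqq\E_i\sS_N\bar f=\sum_{k=i}^{N-1}\bar f\circ T^k+g_i\circ T^i,\qquad i=N,N-1,\dots,0,
\end{equation}
is a martingale in this order of the indices.

\subsection{Quantiles and truncation}
Since $\chi$ has the same distribution as $Q$ under Lebesgue measure, we have for $x\ge0$ and $0<v<n$
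\begin{equation}\label{eq:quant}
n\,m(x)=\int_{u_n(x)}^nq_n(u)\dd u,\qquad n\int\min\{\chi,q_n(v)\}\dd\mu=vq_n(v)+\int_v^nq_n(u)\dd u .
\end{equation}
Each deleted term contributes at most $x$ to $\sS_n\min\{\chi,x\}$. Hence for every $x\ge0$,
\begin{equation}\label{eq:winsor}
\sS_n^b\chi\ge\sS_n\min\{\chi,x\}-bx .
\end{equation}

\section{Proofs of main theorems}
\subsection{Proof of the exponential inequalities}\label{sec:exp}
In this section and the next we assume Property $\mathfrak E$. We put $\lambda\coloneqq1/(12K)$.

\begin{lemma}\label{lem:khas}
Let $f\in\cM'$ have mean $p$ and let $Lp\le2K$. Then $\E_L\mathrm e^{\lambda\sS_Lf}\le2$, and $\mu(\sS_Lf\ge r)\le8Lp\,\mathrm e^{-\lambda r}$ for $r\ge1$.
\end{lemma}

\begin{proof}
Let $Z\coloneqq\max_{i\le L}|\E_i\mathrm e^{\lambda\sS_if}|_\infty$, which is finite. For $l\le L$ we write
\[
\mathrm e^{\lambda\sS_lf}-1=\sum_{i<l}(\mathrm e^{\lambda f\circ T^i}-1)\,\mathrm e^{\lambda\sS_if}
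\]
and condition the $i$-th summand on $\cG_i$ first. As $\mathrm e^{\lambda f}-1\le2\lambda f$, this gives
\[
\E_l\mathrm e^{\lambda\sS_lf}-1\le2\lambda Z\,\E_l\sS_lf\le2\lambda Z(Lp+K)\le Z/2 .
\]
Hence $Z\le2$. Integrating the first inequality yields $\int(\mathrm e^{\lambda\sS_Lf}-1)\dd\mu\le4\lambda Lp$. Now use Markov's inequality and $\mathrm e^{\lambda r}-1\ge\lambda\mathrm e^{\lambda r}/2$.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $f\in\cM'$ have mean $p$. For all $N\in\N$ and $y>0$,
\[
\mu\Big(\max_{n\le N}|\sS_n\bar f|\ge y\ \Big|\ \cG_N\Big)\le C\exp\Big(-\frac{c\,y^2}{K(Np+y)}\Big).
\]
In particular, $\E_N(\sS_N\bar f)^4\le C(KV)^2$ whenever $V\ge\max\{Np,K\}$.
\end{lemma}

\begin{proof}
We may assume $p>0$. Let $L\coloneqq\lceil K/p\rceil$, so that $Lp\le2K$. Cut $[0,N)$ into at most $Np/K+1$ blocks $[a,a')$ of length at most $L$. By \eqref{eq:mart} the increment $\Delta\coloneqq M_a-M_{a'}$ satisfies $|\Delta|\le(\sS_{a'-a}f)\circ T^a+4K$. Thus $\E_{a'}\mathrm e^{\lambda|\Delta|}\le2\mathrm e^{1/3}<3$ by Lemma \ref{lem:khas}. For $|\zeta|\le1$ we have $\mathrm e^{\zeta v}\le1+\zeta v+\zeta^2\mathrm e^{|v|}$, and so $\E_{a'}\mathrm e^{\zeta\lambda\Delta}\le\mathrm e^{3\zeta^2}$. Doob's inequality with $\zeta\coloneqq z/(72(Np+z))$ now gives
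\[
\mu\Big(\max_i|M_i-M_N|\ge z\ \Big|\ \cG_N\Big)\le2\exp\big(-\zeta\lambda z+3\zeta^2(Np/K+1)\big)\le2\exp(1-\zeta\lambda z/2).
\]
Since $\sS_n\bar f=M_0-M_n+g_n\circ T^n$, the choice $z=y/4$ proves the claim for $y\ge2K$. For $y<2K$ it holds once $C$ is large enough. For $y=v\sqrt{KV}$ the bound is at most $C\mathrm e^{-cv^2/(1+v)}$, which gives the fourth moment.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $N\in\N$, $0<s\le1$ and $t\ge1$. Outside a set of measure at most $C\mathrm e^{-t}$,
\[
|\sN_n(x)-u_n(x)|\le C_K(\sqrt{Nst}+t)\quad\text{for all }n\le N\text{ and all }x\text{ with }\bF(x)\le s .
\]
\end{lemma}

\begin{proof}
Put $f_0\coloneqq0$. For $0<v\le1$ put $f_v\coloneqq\one_{\{\chi>Q(v)\}}+\zeta_v\one_{\{\chi=Q(v)\}}$, where $\zeta_v\in[0,1]$ is minimal with $\int f_v\dd\mu=v$. These functions lie in $\cM$ and increase with $v$. Let $V\coloneqq Ns$ and let $J\ge0$ be the least integer with $2^{-J}V\le t$.

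For $0\le l\le J$ we apply Lemma \ref{lem:bernstein} to the $2^l$ functions $f=f_{(k+1)s2^{-l}}-f_{ks2^{-l}}$, $0\le k<2^l$. Outside a set of measure at most $C\sum_l2^l\mathrm e^{-t-2l}\le C\mathrm e^{-t}$, all of them satisfy
\[
\max_{n\le N}|\sS_n\bar f|\le C_K\Big(\sqrt{2^{-l}V(t+2l)}+t+2l\Big).
\]
For $1\le l\le J$ we have $t<2^{1-l}V$, so the right side is at most $C_K\,l\,2^{-l/2}\sqrt{Vt}$. If $v\le s$ is a multiple of $s2^{-J}$, then $f_v$ is a sum of at most one such function for each $l$. Hence $|\sS_n\bar f_v|\le C_K(\sqrt{Vt}+t)$. Finally, if $\bF(x)\le s$, there are consecutive multiples $v,v'$ with $v<\bF(x)\le v'$ or $v=\bF(x)=0$. Then $f_v\le\one_{\{\chi>x\}}\le f_{v'}$ and $n(v'-v)\le t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:envelope}]
Let $N\coloneqq2^{j+1}$. For each $l\ge1$ apply Lemma \ref{lem:uniform} with $s=\min\{1,2^{l+i+2}/N\}$ and with $t+l$ in place of $t$. Outside a set of measure at most $C\mathrm e^{-t}$ we obtain, for $n\in I_j$ and $b\in I_i$,
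\[
|\sN_n(x)-u_n(x)|\le C_K\Big(\sqrt{2^{l+i}(t+l)}+t+l\Big)\quad\text{if }u_n(x)\le2^lb .
\]
Given $x$, take the least admissible $l\ge1$. If $l=1$, the bound is at most $C_K(\sqrt{bt}+t)$. If $l\ge2$, then $2^{l+i}\le4(u_n(x)-b)$, and the bound is at most
\[
\delta2^{l+i}/8+C_{\delta,K}(t+l)\le\delta2^{l+i}/4+C'_{\delta,K}\,t\le\delta(u_n(x)-b)+C'_{\delta,K}\,t .
\]
This is Property $\bm G$.

For $r\in\N$ let $v_r\coloneqq\min\{1,\mathrm e^{-t+\lambda r/2}\}$ and $E_r\coloneqq\{\chi>Q(2v_r/N)\}$. Then $N\mu(E_r)\le2v_r$, and Lemma \ref{lem:khas} gives $\mu(\sS_N\one_{E_r}\ge r)\le16\mathrm e^{-t-\lambda r/2}$. We discard the union of these events, which has measure at most $C_K\mathrm e^{-t}$. Suppose that $u_n(x)\le1$ and $\sN_n(x)=r\ge1$. Then $u_n(x)>v_r$, since otherwise $\{\chi>x\}\subset E_r$. Thus $r<(2/\lambda)(t+\log u_n(x))$, which is Property $\bm R$.
\end{proof}

\subsection{Proof of the moderate deviation result}\label{sec:lower}
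Let the system have persistence $\rho$. For $f\in\cM$ with mean $p>0$ we put $\xi_L(f)\coloneqq\sS_L\bar f/\sqrt{\kappa Lp}$.

\begin{lemma}\label{lem:anti}
Let $\Gamma\ge2$. There are $\gamma\in\{1/2,1/3,\dots\}$, depending only on $\Gamma$ and $K/\kappa$, and $R\ge1$ with the following property. Let $f\in\cM$ have mean $p$, with $R/L\le p\le1/R$ and $p\le2\Gamma\int f^2\dd\mu$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\E_L\xi_L(f)|\le\gamma/4$ and $\mu(\xi_L(f)\ge\gamma\mid\cG_L)\ge\gamma$.
\item If $f'$ fulfills the same assumptions and has mean $p'\ge Rp$, then $\E_L|\xi_L(f)-\xi_L(f')-Z|\ge\gamma$ for every bounded $\cG_L$-measurable $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose first a small $\eta\in(0,1)$, depending on $K$ and $\Gamma$, then $r\in\N$ with $\sum_{k>r}(\phi(k)+\rho^k)\le\eta$, and finally $R$ large. In particular $rp\le\eta$. Write $\xi=\xi_L(f)$ and $\xi'=\xi_L(f')$.

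\emph{The conditional second moment.} Expanding the square gives
\[
\E_L(\sS_L\bar f)^2=\sum_{i<L}\E_L\big[(\bar f(\bar f+2g_i))\circ T^i\big],
\]
and each summand is at least $-2K$. Let $r\le i\le L-r$. Since $\hT$ is positive, $\hT^kf\ge\rho^kf$. Together with \eqref{eq:decay} this yields $g_i\ge(\rho+\dots+\rho^r)f-2\eta$, and therefore
\[
\bar f(\bar f+2g_i)\ge\kappa f^2-8\eta f-2pg_i .
\]
Moreover $|\E_L(g_i\circ T^i)|\le\sum_{k>r}\phi(k)\le\eta$. As $f$ and $f^2$ lie in $\cM$, we have $\E_L\sS_Lf\le Lp+K$ and $\E_L\sS_L(f^2)\ge Lp/(2\Gamma)-K$. Summing over $i$, we get
\[
\E_L(\sS_L\bar f)^2\ge\frac{\kappa Lp}{2\Gamma}-10\eta Lp-C_{r,K,\kappa}.
\]
Hence $\E_L\xi^2\ge1/(4\Gamma)$, and the same holds for $\xi'$.

\emph{The conditional covariance.} Let $l\coloneqq\lceil\eta/p\rceil\le2\eta/p$. Cut $[0,L)$ into blocks of length at most $l$, with at most $3Lp/\eta$ endpoints. Let $\Delta$ and $\Delta'$ denote the increments over a block of the martingales \eqref{eq:mart} of $f$ and $f'$, with $N=L$. From $|g_a|\le\sum_{k=1}^r\hT^kf+2\eta$ we get
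\[
\E_L|g_a\circ T^a|\le3\eta+\sum_{k=1}^r\phi(L-a+k).
\]
The sum of these terms over all endpoints $a$ is at most $9Lp+rK$. Also $\E_L\sS_L|\bar f|\le2Lp+K$. Thus, summing over the blocks, $\sum\E_L|\Delta|\le CLp$. Since $lp'\ge\eta R\ge K$, Lemma \ref{lem:bernstein} gives
\[
\sum\E_L\Delta^2\le\E_L(\sS_L\bar f)^2\le C_KLp,\qquad\sum\E_L(\Delta')^4\le C_K\frac{Lp}{\eta}(lp')^2 .
\]
Martingale increments are orthogonal and $|M_L|\le K$ for both martingales. So H\"older's inequality yields
\begin{align*}
|\E_L(\sS_L\bar f\cdot\sS_L\bar f')|&\le K^2+\Big(\sum\E_L|\Delta|\Big)^{1/2}\Big(\sum\E_L\Delta^2\Big)^{1/4}\Big(\sum\E_L(\Delta')^4\Big)^{1/4}\\
&\le K^2+C_K\,\eta^{1/4}L\sqrt{pp'} .
\end{align*}
Hence $|\E_L\xi\xi'|\le1/(8\Gamma)$ and $\E_L(\xi-\xi')^2\ge1/(4\Gamma)$.

\emph{Conclusion.} Let $Y$ be $\xi$ or $\xi-\xi'$. By Lemma \ref{lem:bernstein}, $\E_LY^4\le V\coloneqq C(K/\kappa)^2$. H\"older's inequality then gives $\E_L|Y|\ge a\coloneqq(4\Gamma)^{-3/2}V^{-1/2}$. Choose $\gamma\le\min\{a/8,\,a^2/(16\sqrt V)\}$. For large $R$ we have $|\E_LY|\le2K/\sqrt R\le\gamma/4$, and so $\E_LY^+\ge3a/8$. The Cauchy--Schwarz inequality now shows $\mu(Y\ge a/8\mid\cG_L)\ge a^2/(16\sqrt V)$, which proves (i). Finally, $\E_L|Y-Z|$ is at least $\E_L|Y|-|Z|$ and at least $|Z|-|\E_LY|$. Averaging these two bounds proves (ii).
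\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $\gamma$ and $R$ from Lemma \ref{lem:anti}, and put
\[
G\coloneqq(100/\gamma)^2,\qquad\theta\coloneqq\frac1{9G\log(1/\gamma)},\qquad c_*\coloneqq(8GR)^{-1/2},\qquad\nu_n\coloneqq\Big\lceil\frac{Gh_n^2}{\kappa b_n}\Big\rceil .
\]
Then $\nu_n\to\infty$, and \eqref{eq:div} gives $\sum_{n\in\cN}\gamma^{9\nu_n}=\infty$. So for infinitely many $\nu$ the set $\cN_\nu\coloneqq\{n\in\cN\colon\nu_n=\nu\}$ has at least $P^8$ elements, where $P\coloneqq\gamma^{-\nu}\ge2^\nu$. These sets are disjoint, so their minima tend to infinity. It suffices to show that, for all large such $\nu$, the probability that $\sS_n\bar f_n\ge5h_n$ for some $n\in\cN_\nu$ is bounded away from zero.

We will select at most $P$ elements $n\in\cN_\nu$. For each of them we will select $\nu$ consecutive blocks in $[0,n)$ of a common length $L_n$, with
\begin{equation}\label{eq:rest}
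n-\nu L_n\le n(1+\nu)/P^2 .
\end{equation}
Let $p_n\coloneqq\int f_n\dd\mu$. For large $\nu$ we have $L_n\ge n/(2\nu)$ and $\nu\le2Gc_*^2b_n$. By \eqref{eq:fn}, $L_np_n\ge b_n/(4\nu)\ge R$ and $p_n\le\Gamma b_n/n\le1/R$. Thus Lemma \ref{lem:anti} applies.

Let $\xi_{n,1},\dots,\xi_{n,\nu}$ be the shifts of $\xi_{L_n}(f_n)$ to the selected blocks, numbered from right to left. If
\begin{equation}\label{eq:success}
\xi_{n,1}+\dots+\xi_{n,\nu}\ge\gamma\nu/8,
\end{equation}
then these blocks contribute at least $(\gamma/16)\sqrt{\kappa\nu b_n}\ge6h_n$ to $\sS_n\bar f_n$. By \eqref{eq:var}, \eqref{eq:rest} and $h_n^2\ge b_n$, the other times contribute less than $-h_n$ with probability at most $K\Gamma(1+\nu)/P^2$. The sum of these probabilities over the selected $n$ tends to zero. It remains to make the selection so that \eqref{eq:success} holds for some selected $n$ with probability bounded away from zero.

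\emph{Case 1: $\cN_\nu$ meets at least $P^4$ intervals $I_j$.} Put $n_0\coloneqq1$ and select $n_1,\dots,n_P$ with $n_k\ge P^2n_{k-1}$. For $n_k$ take $\nu$ blocks of length $\lfloor(n_k-n_{k-1})/\nu\rfloor$ ending at $n_k$. Then \eqref{eq:rest} holds. The event that $\xi_{n_k,a}\ge\gamma$ for all $a\le\nu$ belongs to $\cG_{n_{k-1}}$. By Lemma \ref{lem:anti}(i) its conditional probability given $\cG_{n_k}$ is at least $\gamma^\nu=1/P$. So one of these $P$ events occurs with probability at least $1-(1-1/P)^P\ge1/2$.

\emph{Case 2: some $I_j$ contains at least $P^4$ elements of $\cN_\nu$.} Then $2^j\ge P^4$, and $P^2$ of these elements lie in an interval of length $2^j/P^2$. They belong to different boxes and satisfy $b_n2^{-j-2}\le p_n\le\Gamma b_n2^{-j}$. So for large $\nu$ we can select $2^\nu$ of them whose means $p_n$ differ pairwise by a factor of at least $R$. Let $n_*$ be the smallest and $L\coloneqq\lfloor n_*/\nu\rfloor$. For all of them we use the $\nu$ blocks of length $L$ in $[0,\nu L)$. Again \eqref{eq:rest} holds.

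For a set $U$ of $2^a$ selected indices, $0\le a\le\nu$, let $Y(U)\coloneqq\max_{n\in U}(\xi_{n,1}+\dots+\xi_{n,a})$. If $a\ge1$, split $U$ into halves $U'$ and $U''$, and let $n'$ and $n''$ be the least indices at which $Y(U')$ and $Y(U'')$ are attained. Then
\[
Y(U)\ge\max\{Y(U')+\xi_{n',a},\ Y(U'')+\xi_{n'',a}\},
\]
and $n'$, $n''$, $Y(U')$, $Y(U'')$ are $\cG_{(\nu-a+1)L}$-measurable. We condition on this $\sigma$-algebra and use $\max\{y,z\}=(y+z)/2+|y-z|/2$. Lemma \ref{lem:anti} gives
\[
\E Y(U)\ge\frac{\E Y(U')+\E Y(U'')}2-\frac\gamma4+\frac\gamma2 .
\]
By induction the maximum $Y$ belonging to all $2^\nu$ indices satisfies $\E Y\ge\gamma\nu/4$. On the other hand, Lemma \ref{lem:bernstein} gives $\mu(Y\ge y\nu)\le C2^\nu\mathrm e^{-cy\nu/K}$ for $y\ge1$, so that $\E(Y^+)^2\le C_K\nu^2$. By the Cauchy--Schwarz inequality, $\mu(Y\ge\gamma\nu/8)\ge\gamma^2/(64C_K)$.
\end{proof}

The next lemma transfers this to trimmed sums. It excludes every norming sequence, not only $(d_n)$.

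\begin{lemma}\label{lem:fail}
Let the system, $\Gamma$, $\theta$ and $c_*$ be as in Proposition \ref{prop:lower}, and let $\cN$ meet each box at most once. For $n\in\cN$ let $0<h_n\le c_*b_n$ and $x_n\coloneqq q_n(b_n-h_n)$. If $d_n\le(\Gamma-1)b_nx_n$, $d_n=O(h_nx_n)$ and \eqref{eq:div} holds, then the system obeys no strong law for $(b_n)$.
\end{lemma}

\begin{proof}
For fixed $t$ the series \eqref{eq:div} still diverges if $h_n$ is replaced by $\max\{h_n,\sqrt{tb_n}\}$. Hence the same is true if $t=t_n\le c_*^2b_n$ tends to infinity slowly enough. Enlarging $h_n$ does not decrease $x_n$, so we may assume $h_n^2/b_n\to\infty$.

Choose $\delta$ with $\delta d_n\le h_nx_n$ on $\cN$, and apply Proposition \ref{prop:envelope} with $t=h_n^2/(4A^2b_n)$. With probability tending to one, $\sN_n\le u_n+h_n+\delta(u_n-b_n)^+$ at all levels. Then $\sN_n(x)\le b_n$ for $x\ge x_n$, and \eqref{eq:layer} gives
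\[
\sS_n^{b_n}\chi\le(1+\delta)d_n+h_nx_n\le d_n+2h_nx_n .
\]
Suppose that a strong law holds with constants $d_n'$. Then $d_n'\le(1+o(1))(d_n+2h_nx_n)$ along $\cN$. Since $d_n=O(h_nx_n)$, it follows that a.s.\ $\sS_n^{b_n}\chi\le d_n+3h_nx_n$ for all large $n\in\cN$.

Now let $f_n\coloneqq\min\{\chi/x_n,1\}$. By \eqref{eq:quant},
\[
b_n-h_n+d_n/x_n\le n\int f_n\dd\mu\le b_n+d_n/x_n .
\]
Moreover $n\int f_n^2\dd\mu\ge n\mu(\chi\ge x_n)\ge b_n-h_n$. So \eqref{eq:fn} holds, and \eqref{eq:winsor} gives $\sS_n^{b_n}\chi\ge d_n+x_n(\sS_n\bar f_n-h_n)$. Thus a.s.\ $\sS_n\bar f_n\le4h_n$ for all large $n\in\cN$, contrary to Proposition \ref{prop:lower}.
\end{proof}

\subsection{Proofs of theorems concerning general distribution functions}\label{sec:general}
We will use that, for $z_n\ge0$ and $\eta>0$,
\begin{equation}\label{eq:columns}
\sum_B\max_{n\in B}z_n\mathrm e^{-2\eta b_n}\le\Big(\sum_{i\ge0}\mathrm e^{-\eta2^i}\Big)\sum_j\max_{n\in I_j}z_n\mathrm e^{-\eta b_n}.
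\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b). Given $\delta\in(0,1)$, take $A$ from Proposition \ref{prop:envelope} and put $\epsilon\coloneqq\delta/(64A^2)$. Let $B$ be a box or a single index, and let $t\coloneqq-\log\max_{n\in B}\pi_n(\epsilon)$. If $t\ge1$, then Proposition \ref{prop:envelope} and Lemma \ref{lem:reduction} give
\begin{equation}\label{eq:box}
\mu\big(|\sS_n^{b_n}\chi-d_n|>2\delta d_n\text{ for some }n\in B\big)\le3A\max_{n\in B}\pi_n(\epsilon).
\end{equation}
For $t<1$ this is trivial. The Borel--Cantelli lemma yields (b).

The implication (b)$\Rightarrow$(c) is clear, and (c)$\Rightarrow$(d) follows from Proposition \ref{prop:example}.

(d)$\Rightarrow$(a). It is enough to consider $\epsilon\le1$.

\emph{Step 1: indices with $w_n$ close to $b_n$.} Let $\theta$ belong to $\Gamma=2$ and $K/\kappa=1$. Choose $\rho$ with $\theta\kappa\ge1/\epsilon$, let $c_*$ belong to $(T_\rho,Q)$, and put $c_\epsilon\coloneqq\min\{c_*,\epsilon\}$. Call $n$ \emph{close} if $h_n\coloneqq b_n-w_n(\epsilon)\le c_\epsilon b_n$. For close $n$ we have $w_n\ge1$. With $x_n=q_n(w_n)$, \eqref{eq:w} then gives $d_n\le h_nx_n/\epsilon\le b_nx_n$. Also $\pi_n(\epsilon)\le\exp(-h_n^2/(\theta\kappa b_n))$. If the series in (a), restricted to close indices, diverged, we could pick a maximizing close index from each box, and Lemma \ref{lem:fail} would contradict (d). So this restricted series converges.

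All other indices satisfy
\begin{equation}\label{eq:far}
\pi_n(\epsilon)\le z_n\mathrm e^{-2\eta b_n},\qquad\text{where }z_n\coloneqq\min\{w_n(\epsilon),1\},\quad\eta\coloneqq\epsilon c_\epsilon^2/2 .
\end{equation}
In particular $\pi_n(\epsilon)\to0$ for every $\epsilon$. By \eqref{eq:box}, $\sS_n^{b_n}\chi/d_n\to1$ in probability for every $(T_\rho,Q)$. The norming constants in (d) are therefore asymptotic to $d_n$, and
\begin{equation}\label{eq:as}
\sS_n^{b_n}\chi/d_n\to1\quad\text{a.s.\ for every }(T_\rho,Q).
\end{equation}

\emph{Step 2: long visits to the fixed point.} We now take a new $\rho\in[1/2,1)$ with $\rho^2\ge\mathrm e^{-\eta}$ and work with $(T,\chi)=(T_\rho,Q)$. By \eqref{eq:columns} and \eqref{eq:far} it remains to show $\sum_j\max_{n\in I_j}z_n\rho^{2b_n}<\infty$. Suppose not. Then there is a set $\cN$, whose elements lie in different intervals $I_j$ with $j$ of one parity, such that $\sum_{n\in\cN}z_n\rho^{2b_n}=\infty$. Since $\sum_{n\in\cN}1/n<\infty$, we may assume $z_n\rho^{2b_n}\ge1/n$ on $\cN$.

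Fix a large $n\in\cN$ and drop the index. Let $r$ be the least integer with $n\rho^r\le z\rho^{2b}$, and let $l\coloneqq\lceil\log z/\log\rho\rceil$. Then $2b+l\le r=O(\log n)$. For $n/2\le k\le n-r$ let $E_k\coloneqq T^{-k}[0,\rho^r)$. On $E_k$ we have $T^{k+i}\omega<z\rho^{2b-i}/n$ for $0\le i<r$. With $x\coloneqq q(z)$ it follows that, a.s.\ on $E_k$,
\begin{equation}\label{eq:run}
\sum_{i=k}^{k+r-1}\min\{\chi,x\}\circ T^i-bx\ge bx+\sum_{i=0}^{l-1}q(z\rho^{-i})\ge\int_1^bq(u)\dd u+\int_z^1\frac{q(u)}u\dd u\ge\epsilon d .
\end{equation}
Here we used $\log(1/\rho)\le1$ and $z\le w$.

Let $y\coloneqq q(b)\le x$, and let $X_k$ be the sum of $\min\{\chi,y\}\circ T^i$ over $i\in[0,n)\setminus[k,k+r)$. By \eqref{eq:quant} and \eqref{eq:var}, $X_k$ has mean $(1-r/n)(by+d)$ and variance at most $Ky(by+d)\le K(by+d)^2/b$. So $X_k\ge(1-\epsilon/2)d$ with probability at least $1/2$.

The digits $\one_{[\rho,1)}\circ T^i$ are i.i.d., and conditioning on $E_k$ amounts to replacing the digits in $[k,k+r)$ by zeros. This increases no $T^i\omega$, and hence does not decrease $X_k$. Thus $E_k'\coloneqq E_k\cap\{X_k\ge(1-\epsilon/2)d\}$ has measure at least $\mu(E_k)/2$. By \eqref{eq:winsor} and \eqref{eq:run}, $\sS_n^b\chi\ge(1+\epsilon/2)d$ a.s.\ on $E_k'$.

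Put $U_n\coloneqq\sum_k\one_{E_k}$ and $U_n'\coloneqq\sum_k\one_{E_k'}\le U_n$. Then $\E U_n\ge n\rho^r/4\ge z\rho^{2b+1}/4$. Since $\mu(E_k\cap E_{k+i})=\rho^{r+\min\{i,r\}}$, we have $\Var U_n\le\kappa\,\E U_n$. The variable $U_n$ depends only on the digits in $[n/2,n)$, so the $U_n$, $n\in\cN$, are independent. For a finite set of large $n\in\cN$ with $S\coloneqq\sum\E U_n$, the Cauchy--Schwarz inequality gives
\[
\mu\Big(\sum U_n'>0\Big)\ge\frac{(S/2)^2}{\kappa S+S^2}.
\]
In every tail of $\cN$ we can make $S$ arbitrarily large. So with probability at least $1/4$ we have $\sS_n^{b_n}\chi\ge(1+\epsilon/2)d_n$ infinitely often. This contradicts \eqref{eq:as}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:each}]
As $m$ is unbounded, $y_n\coloneqq q_n(b_n)\to\infty$. Put $v_n\coloneqq u_n(\Lambda y_n)$, so that $v_n\le u_n(y_n)\le b_n$. For large $n$, \eqref{eq:quant} gives
\[
d_n\le n\,m(y_n)\le n\big(m(\Lambda y_n)-m(y_n)\big)\le\int_{v_n}^{b_n}q_n(u)\dd u\le\Lambda b_ny_n ,
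\]
because $q_n\le\Lambda y_n$ on $[v_n,b_n]$. Let $\epsilon\le1/(2\Lambda)$ and $h_n\coloneqq b_n-w_n(\epsilon)$. By \eqref{eq:w}, $h_ny_n\le\epsilon d_n$. Hence $h_n\le\epsilon\Lambda b_n$ and $w_n\ge1$. It follows that $\epsilon d_n=\int_{w_n}^{b_n}q_n(u)\dd u$ and $w_n\ge v_n$, and so $\epsilon d_n\le h_nq_n(w_n)\le\Lambda h_ny_n$. Altogether,
\[
\pi_n(\epsilon)=\mathrm e^{-\epsilon h_n^2/b_n},\qquad\epsilon^2\Lambda^{-2}\tau_n\le h_n^2/b_n\le\epsilon^2\tau_n .
\]
Thus \eqref{eq:tau} implies statement (a) of Theorem \ref{thm:main}, and with it $\sS_n^{b_n}\chi/d_n\to1$ a.s.

If \eqref{eq:tau} fails, there are $\eta>0$ and a set $\cN$, meeting each box at most once, with $\sum_{n\in\cN}\mathrm e^{-\eta\tau_n}=\infty$. Take $\theta$ and $c_*$ for the given system with $\rho=0$ and $\Gamma=\Lambda+1$. Choose $\epsilon$ with $\epsilon\Lambda\le c_*$ and $\epsilon^2\le\theta\eta$. Then the numbers $h_n$ fulfill the assumptions of Lemma \ref{lem:fail}.
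\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Apply Proposition \ref{prop:envelope} with $t=3\log j$ for all $i\le j$, and take $b=\max\{a_n,1\}$. By the Borel--Cantelli lemma, a.s.\ for all large $n$,
\[
|\sN_n(x)-u_n(x)|\le C_{\delta,K}\,\gamma_n+\delta(u_n(x)-a_n)^+\quad\text{for all }x .
\]
Let $W$ be this constant for $\delta=1/2$. Then $\sN_n(x)\le b_n$ for $x\ge\ell_n$. Since $n\,m(\ell_n)=\int_0^{\ell_n}(u_n(x)-a_n)\dd x$, formula \eqref{eq:layer} shows for every $\delta$ that a.s.\ eventually
\[
|\sS_n^{b_n}\chi-n\,m(\ell_n)|\le\delta\,n\,m(\ell_n)+(1+C_{\delta,K}/W)(b_n-a_n)\ell_n .\qedhere
\]
\end{proof}

\subsection{Proof of the dependence on the system}\label{sec:dich}
\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
All probabilities refer to the i.i.d.\ system, with $K=1$. We use $d$, $w(\epsilon)$ and $\pi(\epsilon)$ for a pair $(n,b)$ in place of $(n,b_n)$. We claim that there is $\epsilon>0$ with the following property. For every $\delta\in(0,1/2]$ there are finitely many pairs $(n,b)$ with $1/\delta\le b\le\delta n$, whose first entries are arbitrarily large and lie in different intervals $I_j$, such that
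\begin{equation}\label{eq:claim}
\sum\pi(\epsilon)\ge1\qquad\text{and}\qquad\sum\mu\big(|\sS_n^b\chi-d|>\delta d\big)\le\delta .
\end{equation}
Given this, we take such families for $\delta=2^{-k}$, $k\in\N$, in disjoint sets of intervals $I_j$, and use them to define $b_n$. For all other $n$ we put $b_n=\lceil a_n+W\gamma_n\rceil$ as in Proposition \ref{prop:explicit}, with $\ell_n=n^{1/4}$. The i.i.d.\ system obeys a strong law, by that proposition and the Borel--Cantelli lemma. But statement (a) of Theorem \ref{thm:main} fails, and hence so does (d).

To prove the claim put $\vartheta_j\coloneqq D(2^{-j-1})/D(2^{-j})-1$ for large $j$.

\emph{Case 1: $\vartheta_j\to0$.} Then $D$ varies slowly at $0$, and $sQ(s)\le2(D(s/2)-D(s))=o(D(s))$. We take $\epsilon=1$, $b=\lceil1/\delta\rceil$ and $n=2^j$, and put $y_j\coloneqq2^jD(2^{-j})$ and $a_j\coloneqq2^j\bF(y_j)$. Note that $2\le y_{j+1}/y_j\to2$. For fixed $v>0$ we have $q_n(v)=o(y_j)$ and $\int_v^nq_n(u)\dd u\sim y_j$. Thus $a_j\to0$ and $d\sim y_j$. For fixed $\eta,v\in(0,1]$ and large $j$, \eqref{eq:quant} gives $0\le n\,m(\eta y_j)-\int_v^nq_n(u)\dd u\le vy_j$. Hence $n\,m(\eta y_j)\sim y_j$. Consequently, for large $j$,
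\[
m(y_{j+1})-m(y_j)\le y_{j+1}2^{-j}a_j\le3a_jm(y_j),
\]
and $\sum_ja_j=\infty$ because $m$ is unbounded. On $(0,a_j)$ we have $q_n>y_j\ge d$. So $w(1)\ge a_j/\mathrm e$ and $\pi(1)\ge a_j\mathrm e^{-b-1}$.

Let $v_j\coloneqq2^jy_j^{-2}\int\min\{\chi,y_j\}^2\dd\mu$. Splitting the range of $\chi$ at the points $y_i$, $i\ge j_0$, for a fixed large $j_0$, gives
\[
v_j\le O(2^{-j})+4\sum_{j_0\le i<j}2^{i-j}a_i .
\]
So $v_j\to0$, and $\sum_{j\in J}v_j\le O(1)+4\sum_{j\in J}a_j$ uniformly over intervals $J$.

Put $\eta\coloneqq\delta/(b+5)$ and $f\coloneqq\chi\one_{\{\chi\le\eta y_j\}}$. Two of the $n$ summands exceed $\eta y_j$ with probability at most $(v_j/\eta^2)^2$. If this does not happen, then $0\le\sS_nf-\sS_n^b\chi\le b\eta y_j$. Following Hoffmann-J{\o}rgensen \cite{HJ}, we stop when $|\sS_k\bar f|$ first exceeds $\eta y_j$; the overshoot is at most $\eta y_j$. Independence and Kolmogorov's inequality give
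\[
\mu(|\sS_n\bar f|>3\eta y_j)\le\mu\Big(\max_{k\le n}|\sS_k\bar f|>\eta y_j\Big)^2\le(v_j/\eta^2)^2 .
\]
Hence $\mu(|\sS_n^b\chi-d|>\delta d)\le2v_j^2/\eta^4$ for large $j$. Now let $j$ run through an interval $J$ with $\mathrm e^{b+1}\le\sum_{j\in J}a_j\le\mathrm e^{b+1}+1$. Then $\sum_{j\in J}v_j^2\to0$ as $\min J\to\infty$, and \eqref{eq:claim} follows.

\emph{Case 2: $\limsup\vartheta_j>0$.} We first show that there is $\epsilon_0\in(0,1]$ with the following property. For every small $\eta>0$ there are $\Theta>1$ and arbitrarily small $0<\sigma<s$ such that, with $\Delta\coloneqq s-\sigma$ and $s'\coloneqq\max\{s/\Theta,s-4\Delta\}$,
\begin{equation}\label{eq:flat}
\Delta\,Q(\sigma)\le2\eta D(s)\qquad\text{and}\qquad D(s')\ge(1+\epsilon_0)D(s).
\end{equation}

Suppose that $\liminf\vartheta_j=0$, and take $\epsilon_0<\limsup\vartheta_j$. For $\eta<\epsilon_0$ there are arbitrarily large $j<j'$ with $\vartheta_j\le\eta$, $\vartheta_{j'}>\epsilon_0$, and $\vartheta_i>\eta$ for $j<i\le j'$. Put $s=2^{-j}$, $\sigma=3s/4$, $k=\lceil1/\eta\rceil$ and $\Theta=2^{k+1}$. Then $\Delta\,Q(\sigma)\le D(s/2)-D(s)\le\eta D(s)$. Moreover $D(s')/D(s)=\prod_{i=j}^{j+k}(1+\vartheta_i)$. This is at least $1+\epsilon_0$ if $j'\le j+k$, and at least $(1+\eta)^k\ge2$ otherwise.

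Suppose that $\liminf\vartheta_j>0$, and take $\epsilon_0<\liminf\vartheta_j$ and $\Theta=4$. Then $D(s/4)\ge(1+\epsilon_0)D(s)$ for all small $s$. As $m$ does not have positive increase, there are arbitrarily large $x$ with $m(x/\eta)\le(1+\eta)m(x)$. Put $\sigma=\bF(x)$ and $\Delta=\eta m(x)/x$; both tend to zero as $x\to\infty$. We have $Q(\sigma)\le x$ and $D(\sigma)=m(x)$. Hence $(1-\eta)m(x)\le D(s)\le m(x)$, which gives the first part of \eqref{eq:flat}. Furthermore $\bF(x)-\bF(x/\eta)\le\Delta$, so $Q>x/\eta$ on $(0,\sigma-\Delta)$. If $s-4\Delta>0$, this yields $D(s-4\Delta)\ge D(s)+\Delta x/\eta\ge2D(s)$. This proves \eqref{eq:flat}.

Given $\delta$, let $A=A(\delta/2,1)$ be as in Proposition \ref{prop:envelope}, and fix a small $\eta\le\delta/(48A)$ with its $\Theta$. Let $t\ge\Theta$ be large. For $\sigma,s$ as in \eqref{eq:flat} put
\[
n\coloneqq\lceil ts/\Delta^2\rceil,\qquad b\coloneqq\lceil ns\rceil,\qquad h\coloneqq b-n\sigma,\qquad y\coloneqq Q(\sigma).
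\]
Then $t\le n\Delta\le h\le n\Delta+1$ and $t/2\le h^2/b\le2t$. Also $d\le nD(s)\le d+y$. By \eqref{eq:flat}, $hy\le4\eta(d+y)$, and so $hy\le8\eta d$. For $\epsilon\le\epsilon_0$, \eqref{eq:flat} also gives $w(\epsilon)\ge ns'\ge\max\{1,b-4h\}$. Therefore $\pi(\epsilon)\ge\mathrm e^{-32\epsilon t}$.

Since $u_n(y)\le b-h$, Lemma \ref{lem:bernstein} gives $\mu(\sN_n(y)>b)\le C\mathrm e^{-c_0t}$ with an absolute constant $c_0\in(0,1]$. If $\sN_n(y)\le b$ and Property $\bm G$ holds, then \eqref{eq:layer} gives
\[
|\sS_n^b\chi-d|\le\int_0^y|\sN_n(x)-u_n(x)|\dd x\le3Ahy+\delta d/2\le\delta d .
\]
Hence $\mu(|\sS_n^b\chi-d|>\delta d)\le(C+A)\mathrm e^{-c_0t}$. Let $\epsilon\coloneqq\min\{\epsilon_0,c_0/64\}$, which does not depend on $\delta$. As $n\ge t/s$ and $s$ is arbitrarily small, we can choose $\lceil\mathrm e^{c_0t/2}\rceil$ such pairs in different intervals $I_j$. They fulfill \eqref{eq:claim} if $t$ is large.
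\end{proof}

\subsection{Proofs of statements concerning regularly varying tails}\label{sec:rv}
\begin{proof}[Proof of Theorem \ref{thm:rv}]
The function $Q$ varies regularly at $0$ with index $-1/\alpha$, and Karamata's theorem gives $m(x)\sim\frac\alpha{1-\alpha}x\bF(x)$ and $D(s)\sim\frac\alpha{1-\alpha}sQ(s)$; see \cite[Theorems 1.5.11 and 1.5.12]{BGT}. So $m$ has positive increase, $d_n$ has the stated asymptotics, and $\tau_n\asymp b_n$. By \eqref{eq:columns}, condition \eqref{eq:tau} is equivalent to \eqref{eq:beta}, and Theorem \ref{thm:each} applies.

Let $\beta_j'\coloneqq\min\{b_n\colon\lfloor\log n\rfloor=j\}$. Each interval $[\mathrm e^j,\mathrm e^{j+1})$ meets at most three intervals $I_i$, and conversely. So \eqref{eq:beta} is equivalent to the same condition for $\beta_j'$, which clearly follows from \eqref{eq:KS}. If it holds, there are $\epsilon_j\to0$ with $\sum_j\exp(-\epsilon_j\beta_j')<\infty$, and $\psi(j)\coloneqq\exp(\epsilon_j\beta_j')$ fulfills \eqref{eq:KS}.
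\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
We have $q_n(u)\asymp n/u$ for $u\le b_n$, and $d_n\asymp n\log(n/b_n)$. Fix $\epsilon$ and let $n\in I_j$ be large. Since $\int_{b_n/2}^{b_n}q_n(u)\dd u=o(d_n)$, we have $w_n\le b_n/2$ and $\pi_n(\epsilon)\le\mathrm e^{-\epsilon b_n/4}$. By \eqref{eq:columns}, the indices with $b_n>j$ contribute a finite amount to the series in (a), and likewise to the series of the corollary. If $b_n\le j$, then $d_n\asymp nj$ and $\int_1^{b_n}q_n(u)\dd u=o(d_n)$. So \eqref{eq:w} gives $w_n\asymp1/j$, and $\pi_n(\epsilon)\asymp\mathrm e^{-\epsilon b_n}/j$. Together with \eqref{eq:columns} this proves the first assertion.

The series converges for all $\epsilon$ if $\beta_j/\log\log j\to\infty$. Conversely, for non-decreasing $(\beta_j)$ its convergence implies $\mathrm e^{-\epsilon\beta_j}\log j=O(1)$ for every $\epsilon$, that is, $\beta_j/\log\log j\to\infty$.
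\end{proof}

\subsection{Proofs of the examples}\label{sec:ex}
\begin{proof}[Proof of Proposition \ref{prop:example}]
The map $T_\rho$ preserves Lebesgue measure and has i.i.d.\ digits, so it is mixing. Its transfer operator is
\[
\hT f(\omega)=\rho f(\rho\omega)+(1-\rho)f(\rho+(1-\rho)\omega).
\]
Let $\mathsf V$ denote the essential variation on $(0,1)$. As $\rho\ge1/2$, we have $\mathsf V(\hT f)\le\rho\mathsf V(f)$. Hence $|\hT^k\bar f|_\infty\le\mathsf V(\hT^kf)\le\rho^k\mathsf V(f)$. This gives a spectral gap for the algebra norm $|\cdot|_\infty+\mathsf V(\cdot)$. Since $Q$ is non-increasing, $\mathsf V(\one_{\{Q>x\}})\le1$ and $\mathsf V(Q\one_{\{Q\le x\}})\le2x$. So Property $\mathfrak D$ holds and $\phi(k)\le\rho^k$, which allows $K=\kappa$. Each $f\in\cM$ is non-negative and non-increasing, and therefore $\hT f(\omega)\ge\rho f(\rho\omega)\ge\rho f(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
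By continuity we can choose $1=z_1>z_2>\dots>0$ such that the numbers $a_{l,k}\coloneqq(\min\{\varphi_k,z_l\}-z_{l+1})^+$ satisfy $\sum_ka_{l,k}=4l$. They are non-increasing in $k$, they vanish for $k$ larger than some $L_l$, and $\sum_la_{l,k}\le\varphi_k$. Choose integers $n_l\ge4L_l$ growing so fast that $x_l\coloneqq(n_l/\sqrt l)^{1/\alpha}$ increases, $n_{l+1}\ge2l\,n_l$, and $n_lx_{l-1}\le(n_l/l)^{1/\alpha}$.

Let $Y_i$, $Z_{l,i}$, $U_{l,i}$, for $i\ge0$ and $l\ge1$, be independent coordinates on a product space. Here $\mu(Y_i>x)=x^{-\alpha}$ for $x\ge1$, the $Z_{l,i}$ are Bernoulli variables with mean $1/(l\,n_l)$, and the $U_{l,i}$ are uniform on $[0,1]$. Let $T$ be the shift in $i$, and put
\[
k_l\coloneqq\min\{k\ge1\colon Z_{l,k}=1\},\qquad E_l\coloneqq\{U_{l,0}<a_{l,k_l}\},\qquad\chi\coloneqq\max\Big\{Y_0,\ \sup_lx_l\one_{E_l}\Big\}.
\]
We have $\mu(E_l)\le4/n_l$, and so $\sum_{l'\ge l}\mu(E_{l'})\le8/n_l=o(x_l^{-\alpha})$. Thus $\chi$ is a.s.\ finite and $\bF(x)\sim x^{-\alpha}$. A change of the coordinates with $i\ge k$ can affect $\one_{E_l}$ only if $U_{l,0}<a_{l,k}$. Therefore $\phi(k)\le\sum_la_{l,k}\le\varphi_k$. Let $b_{n_l}\coloneqq l$, and $b_n\coloneqq\lceil\sqrt n\rceil$ for all other $n$. Then \eqref{eq:beta} holds.

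With probability at least $c/l$ there is $i\in[n_l/2,n_l)$ with $Z_{l,i}=1$. Given all variables $Z$, the events $T^{-(i-k)}E_l$, $1\le k\le L_l$, are then independent, with probabilities at least $a_{l,k}$. By Chebyshev's inequality at least $2l$ of them occur with probability at least $1-1/l$. So the events $\{\sS_{n_l}\one_{E_l}\ge2l\}$, which are independent, have non-summable probabilities. Hence a.s.\ $\sS_{n_l}^l\chi\ge lx_l$ for infinitely many $l$.

On the other hand, put $y_l\coloneqq(2n_l/l)^{1/\alpha}=o(x_l)$. The probability that some $E_{l'}$ with $l'\ge l$ is visited before time $n_l$ is at most $2/l+8n_l/n_{l+1}$, which tends to zero. By Chebyshev's inequality, so does the probability that more than $l$ of the $Y_i$, $i<n_l$, exceed $y_l$. Outside these two events,
\[
\sS_{n_l}^l\chi\le n_lx_{l-1}+\sum_{i<n_l}Y_i\one_{\{Y_i\le y_l\}},
\]
and the right side has mean $O(ly_l)$. So $\sS_{n_l}^l\chi/(lx_l)\to0$ in probability. Under a strong law this convergence would be almost sure, which we have just excluded.
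\end{proof}

\end{document}
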